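# A Cavity Representation for the Pyrochlore Lattice and Rigorous Bounds on Its Critical Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical temperature of the Ising ferromagnet on the pyrochlore lattice has been estimated by simulation and by approximate theories. Here it is proved that $4.12\le k_BT_c/J\le4.32$. The model is represented on the diamond lattice of its tetrahedra, which are removed one at a time. The lower bound follows from an exact cavity identity, a sharpened Lebowitz inequality and an infrared bound. The upper bound follows from a walk expansion with eleven states. No step is computer-assisted.

## 1. Introduction

The Kagomé and pyrochlore lattices, made of corner-sharing triangles and tetrahedra, are the usual setting for geometric frustration. In pyrochlore oxides whose moments point towards or away from the centres of the tetrahedra, one sign of the exchange produces spin ice. The other produces "all-in, all-out" order, which is described by the ordinary Ising ferromagnet [1]. On the Kagomé lattice the critical temperature of this ferromagnet is known exactly [2]. No exact value is known for the pyrochlore lattice.

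Passos, de Albuquerque and Santos Filho [3] introduced a four-sublattice representation and obtained the Monte Carlo estimate $T_c=4.213893(31)$, in units of $J/k_B$. They compared it with the effective-field value $4.347826$ of [4]. Larger simulations later gave $4.21394(2)$ [5]. These estimates rest on statistical sampling and finite-size scaling.

Much less has been proved. Braga, Sá Barreto and Santos [6] derived upper bounds on $T_c$ from correlation identities on clusters; we have not been able to consult their numerical values. An argument that also holds on the loopless Husimi tree of tetrahedra cannot go below the critical temperature $4.404$ of that tree. We know of no earlier upper bound that does, and of no explicit lower bound. For the simple cubic lattice, Qiu [7] recently improved the classical bounds of Fisher [8] and of Fröhlich, Simon and Spencer [9] to $0.21642<J/k_BT_c<0.22940$, by a computer-assisted proof.

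In this paper the pyrochlore critical temperature is enclosed in the interval $[4.12,\,4.32]$. To our knowledge this is the first explicit two-sided bound for this lattice. It is relatively narrower than the cubic interval of [7], and it excludes the effective-field value.

Three ideas are shared with [7] and should be credited to that work: the coefficient in the infrared bound, its combination with local relations on a shell of spins, and lowering the weight of a walk by the loops that it destroys. Finite-memory counting of walks goes back to [10]. The main new steps are the tetrahedral cavity estimates of Lemmas 3–5 and the walk recursion of Lemma 6.

## 2. Method

**The lattice.** Let $e_1,\dots,e_4$ be the unit vectors of $\mathbb Z^4$. The diamond lattice has as vertices the points of $\mathbb Z^4$ with coordinate sum $0$ or $1$. An edge with label $i$ joins each $n$ of sum $0$ to $n+e_i$. The pyrochlore sites are the midpoints $n+e_i/2$, and the four labels are the four sublattices of [3]. The neighbours of a site $z$ with label $i$ are
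$$z\pm\tfrac12(e_j-e_i),\qquad j\ne i .$$
Each diamond vertex is identified with the tetrahedron of four sites around it. The shortest diamond cycles have length six.

Let $\Gamma$ be the symmetry group generated by the integer translations of sum zero, the permutations of coordinates and the inversions through sites. It is transitive on sites and on tetrahedra. The stabilizer of a tetrahedron permutes its four sites arbitrarily.

**The model.** The Hamiltonian is $\mathcal H=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y$ with $\sigma_x=\pm1$. Set $J=k_B=1$, $K=1/T$, $t=\tanh K$ and $q=e^{2K}$. Up to a constant, the Boltzmann factor of a tetrahedron is
$$w=1+a\sum_{i<j}\sigma_i\sigma_j+b\,\sigma_1\sigma_2\sigma_3\sigma_4,\qquad a=\frac{q^4-1}{q^4+4q+3},\quad b=\frac{q^4-4q+3}{q^4+4q+3}.$$
Singling out one site gives
$$w=W+\sigma_1O,\qquad W=1+aP,\qquad O=aR+b\Pi,\tag{1}$$
where $R$, $P$ and $\Pi$ are the elementary symmetric polynomials of degrees 1, 2 and 3 in the other three spins.

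Expectations are taken in the plus state, and $T_c$ is the supremum of the temperatures at which $\langle\sigma_x\rangle>0$. We use three standard facts about pair ferromagnets.

- *Griffiths' inequalities* [11]. One has $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$. Hence correlations increase with every coupling. In particular $b\ge a^2$.
- *Newman's inequality* [12]. In zero field, $\langle\sigma_y\sigma_A\rangle\le\sum_{i\in A}\langle\sigma_y\sigma_i\rangle\langle\sigma_{A\setminus i}\rangle$ for $|A|$ odd. The case $|A|=3$ is the Lebowitz inequality.
- *Sharpness* [13]. On a transitive graph, for $T>T_c$, the sum $\sum_y\langle\sigma_x\sigma_y\rangle$ is finite.

For $T>T_c$ the Gibbs state is unique, so it is also the limit of free states in symmetric finite volumes. This remains true after finitely many tetrahedra are modified.

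**A three-spin inequality.** The first lemma is a conditioned version of the four-replica argument of Ellis and Monroe [14]. We claim no priority for it.

**Lemma 1.** *In a finite zero-field ferromagnet, let three spins $s_1,s_2,s_3$ have the same pair correlation $r$. Then for every site $y$,*
$$\langle s_1s_2s_3\sigma_y\rangle\le\frac r{1+2r}\sum_i\langle s_i\sigma_y\rangle .$$

*Proof.* Take four independent copies $\sigma^1,\dots,\sigma^4$. Condition $(s_1,s_2,s_3)$ in them to be $(+,+,-)$, $(+,-,+)$, $(-,+,+)$ and $(-,-,-)$ respectively. At each site make the orthogonal change of variables
$$\xi=\tfrac12\big(\sigma^1+\sigma^2+\sigma^3+\sigma^4,\ \ \sigma^1+\sigma^2-\sigma^3-\sigma^4,\ \ \sigma^1-\sigma^2+\sigma^3-\sigma^4,\ \ -\sigma^1+\sigma^2+\sigma^3-\sigma^4\big).$$
The total Boltzmann factor is $\exp\sum K_{xx'}\,\xi_x\cdot\xi_{x'}$. At the conditioned sites $\xi$ equals $2e_2$, $2e_3$ and $2e_4$. At any other site $\xi$ is a priori uniform on the eight points $\pm2e_k$ and the eight sign vectors with product $+1$, so every monomial in $\xi$ has nonnegative mean. Expanding the exponential shows that the first component of $\xi_y$ has nonnegative expectation. Thus the four conditional means of $\sigma_y$ have a nonnegative sum.

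Put $g_i=\langle s_i\sigma_y\rangle$ and $\tau=\langle s_1s_2s_3\sigma_y\rangle$. The conditional mean of $\sigma_y$ is
$$\frac{\sum_i g_is_i+\tau s_1s_2s_3}{1+r\sum_{i<j}s_is_j}.$$
Hence $(\sum g_i-3\tau)/(1-r)\ge(\sum g_i+\tau)/(1+3r)$, which is the claim. ∎

**The infrared bound.** Let $L$ be the pyrochlore Laplacian, equal to $6$ minus the adjacency matrix. Let $c$ be the nearest-neighbour correlation, and put $\kappa=t+t^{-1}-2c>0$. This coefficient was found in [7] for the cubic lattice. The pyrochlore mirrors are diagonal planes, so we carry out the chessboard argument of [15] directly in infinite volume.

**Lemma 2.** *If $T>T_c$, then $\big\langle(\sum_xf_x\sigma_x)^2\big\rangle\le\kappa\,(f,L^{-1}f)$ for every finitely supported real $f$.*

*Proof.* Put $G(x,y)=\langle\sigma_x\sigma_y\rangle$ and $S=LGL-\kappa L$. This kernel is $\Gamma$-invariant. Its rows are absolutely summable and sum to zero.

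*Step 1: mirrors.* The mirrors are the planes $z_i-z_j=m$ with $m\in\mathbb Z$. They form six parallel families, and their reflections belong to $\Gamma$. Along a bond, $z_i-z_j$ changes by at most $1$. It changes by $1$ only on bonds parallel to $e_i-e_j$, and then both end values are half-odd. So a bond that crosses a mirror joins two mirror images.

Any two distinct sites are strictly separated by some mirror. Indeed, their difference $d$ has entries in $\frac12\mathbb Z$ with sum zero, so $d_i\ge\frac12$ and $d_j\le-\frac12$ for some $i,j$. If $d_i-d_j>1$, the claim is clear. If $d_i-d_j=1$, the two sites have labels $i$ and $j$, and their values of $z_i-z_j$ are consecutive half-odd numbers.

*Step 2: reflection positivity.* Let $\theta$ be the reflection in a mirror, and let $f$ be finitely supported strictly on one side of it. We show that
$$\sum_{x,y}f_xf_y\,S(x,\theta y)\ge0.\tag{2}$$
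Let $\partial$ be the set of sites on that side adjacent to their images, and put $D_x=\sigma_x-\sigma_{\theta x}$. Then
$$F:=\sum_xf_x(L\sigma)_x=F_1+\sum_{x\in\partial}f_xD_x,$$
where $F_1$ depends only on the spins in the closed half-space. Since $\langle D_x^2\rangle=2-2c$, the left side of (2) is the expectation of
$$F\cdot\theta F+\sum_{x\in\partial}f_x^2\Big(D_x^2+\frac{(1-t)^2}t\Big).\tag{3}$$

Define $\varphi(\sigma)=(1,\sqrt t\,\sigma)$ and $\psi(\sigma)=(1-t)(\sigma,-1/\sqrt t)$. Their scalar products are
$$\varphi(\sigma)\cdot\varphi(\sigma')=1+t\sigma\sigma',\qquad \psi(\sigma)\cdot\varphi(\sigma')=(\sigma-\sigma')(1+t\sigma\sigma'),\qquad \psi(\sigma)\cdot\psi(\sigma')=\tfrac{(1-t)^2}t(1+t\sigma\sigma').$$
Work in a symmetric finite volume. The product of (3) with the crossing weights $\prod_{x\in\partial}(1+t\sigma_x\sigma_{\theta x})$ is the scalar product of
$$F_1\bigotimes_{x\in\partial}\varphi(\sigma_x)+\sum_{x\in\partial}f_x\,\psi(\sigma_x)\otimes\bigotimes_{y\in\partial\setminus x}\varphi(\sigma_y)$$
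with its mirror image. For fixed spins on the mirror, the weighted sum over the two half-spaces is therefore a squared norm. The infinite-volume limit gives (2).

*Step 3: folding.* For a Hilbert-space-valued function $H$ with periodic Gram kernel, let $\mathcal E(H)$ be the average over $x$ of $\sum_yS(x,y)\,H_x\cdot H_y$. It depends only on that kernel. Let $B(x,y)=h_x\cdot h_y$ be a $\Gamma$-invariant positive semidefinite kernel.

Fix a family of mirrors and put $\ell=z_i-z_j$. Let $\pi_{[m,m']}$ fold the lattice onto the slab $m\le\ell\le m'$ by repeated reflection in its two walls. Put
$$H=h\circ\pi_{[0,2m]},\qquad H^+=h\circ\pi_{[0,m]},\qquad H^-=h\circ\pi_{[m,2m]},$$
and write $H^\pm=U\pm V$. Both $U$ and $V$ are invariant under reflection in the mirrors at odd multiples of $m$, and $V$ vanishes on these mirrors. Moreover $H=U+\varepsilon V$, where $\varepsilon=1$ for $\ell\in(-m,m)$ and $\varepsilon=-1$ for $\ell\in(m,3m)$, modulo $4m$.

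Reflection in $\ell=m$ reverses $\varepsilon$, so $\mathcal E(H)=\mathcal E(U)+\mathcal E(\varepsilon V)$. Invariance of $B$ gives $\mathcal E(H^+)=\mathcal E(H^-)=\mathcal E(U)+\mathcal E(V)$. With $\Lambda=\{|\ell|<m\}$, the difference $\mathcal E(V)-\mathcal E(\varepsilon V)$ is a positive multiple of
$$\sum_\theta\ \operatorname*{average}_{x\in\Lambda}\ \sum_{y\in\Lambda}S(x,\theta y)\,V_x\cdot V_y,$$
where $\theta$ runs over the mirrors at odd multiples of $m$. Each term is nonnegative, by (2) applied to the components of $V$ on large finite pieces of $\Lambda$. Hence $\mathcal E(H)\le\mathcal E(H^+)$.

Summability of $S$ gives $\mathcal E(h\circ\pi_{[0,m]})\to\mathcal E(h)$ as $m\to\infty$. Taking $m=1,2,4,\dots$ yields
$$\mathcal E(h)\le\mathcal E(h\circ\pi_{[0,1]}).$$

*Step 4: iteration.* The folded kernel $B(\pi x,\pi y)$ does not depend on which unit slab of the family is used. Its average $\mathcal TB$ over the six families is therefore again $\Gamma$-invariant and positive semidefinite, and $\mathcal E(B)\le\mathcal E(\mathcal TB)$.

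Folding never increases a distance. By Step 1, at least one family strictly decreases any given nonzero distance. Distances are discrete, so $\mathcal T^nB$ converges pointwise and boundedly to the constant $B(x,x)$. The rows of $S$ sum to zero, and therefore $\mathcal E(B)\le0$.

For finitely supported real $k$, the choice $B(x,y)=\sum_{\gamma\in\Gamma}k_{\gamma x}k_{\gamma y}$ gives $(k,Sk)\le0$. Thus $LGL\le\kappa L$ on $\ell^2$. Apply this to $(L+\epsilon)^{-1}f$ and let $\epsilon\downarrow0$. ∎

**The cavity.** In Lemmas 3–5 we assume $T>T_c$. Fix a tetrahedron $v$ with sites $1,2,3,4$. Let $v_i$ be the other tetrahedron containing site $i$. Let $R_i,P_i,\Pi_i,W_i,O_i$ be the polynomials (1) in its three *outer* spins, those other than $\sigma_i$. A subscript on an expectation lists the tetrahedra whose bonds have been deleted. Define
$$\rho=\langle\sigma_1\sigma_2\rangle_v,\qquad \rho_4=\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle_v,\qquad g=\sum_{y\notin v}\langle\sigma_1\sigma_y\rangle_v,\qquad \tau=\sum_{y\notin v}\langle\sigma_2\sigma_3\sigma_4\sigma_y\rangle_v .$$
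These quantities are finite and unchanged by permutations of the four sites. Also $\rho^2\le\rho_4\le3\rho^2$.

Under $\langle\cdot\rangle_v$, the conditional mean of $\sigma_i$ given all other spins is $O_i/W_i$. If $X$ does not involve $\sigma_i$, then
$$\langle X/W_i\rangle_v=\langle X\rangle_{v,v_i}/N,\qquad N=\langle W_i\rangle_{v,v_i}=1+3ap.\tag{4}$$
Here $p$ is the correlation of two outer spins of $v_i$ under $\langle\cdot\rangle_{v,v_i}$. By inversion through site $i$, it is also the correlation of two of the other three spins of $v$. Hence $p\le\rho$.

A factor $1/W_i$ thus only deletes a tetrahedron. Consequently a product of spins divided by distinct $W_i$, with the corresponding $\sigma_i$ absent, has nonnegative expectation.

**Lemma 3.** $(3a-b)\,\tau-(3a-1)\,g=3\big[a(1-\rho_4)-(1-b)\rho\big].$

*Proof.* Form $W$ and $O$ from $\sigma_2,\sigma_3,\sigma_4$. For $y\ne1$, equation (4) gives
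$$\langle(\sigma_1W-O)\sigma_y\rangle_v=N^{-1}\langle(O_1W-OW_1)\sigma_y\rangle_{v,v_1}.$$
Inversion through site 1 reverses the sign of $O_1W-OW_1$, so the sum over $y\ne1$ vanishes. The sites $y\notin v$ contribute $(g+3a\tau)-(3ag+b\tau)$. Each of $y=2,3,4$ contributes $(1-b)\rho+a\rho_4-a$. ∎

**Lemma 4.** *With $\delta=b-a^2$, one has $\tau\le\Theta(\rho)\,g$, where*
$$\Theta(\rho)=\frac{3\rho}{1+2\rho/a}+3\delta\rho^2\left[\frac3a+\frac{(1+3a\rho)^2}{3a^3}\right].$$

*Proof.* Write $O_i=O_i^0+\delta\Pi_i$ with $O_i^0=aR_i+a^2\Pi_i$. In $\tau$, replace each $\sigma_i$ by $O_i/W_i$ and expand. Positivity of all terms gives $\tau\le\tau^0+3\delta X$, where
$$\tau^0=\sum_{y\notin v}\Big\langle\sigma_y\prod_{i=2}^4\frac{O_i^0}{W_i}\Big\rangle_v,\qquad X=\sum_{y\notin v}\Big\langle\frac{\Pi_2}{W_2}\,\sigma_3\sigma_4\sigma_y\Big\rangle_v .$$

For $i=2,3,4$, replace $v_i$ by a new spin $s_i$ joined to its three outer spins by bonds $1+\sqrt a\,s_i\sigma$. Summing over $s_i$ reproduces $W_i$, so the law of the spins outside $v$ is unchanged. The conditional mean of $\sqrt a\,s_i$ is $O_i^0/W_i$. It follows that the $s_i$ have a common pair correlation $r\le\rho/a$, and that $\sum_{y\notin v}\langle s_i\sigma_y\rangle\le g/\sqrt a$. Lemma 1 gives
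$$\tau^0\le a^{3/2}\,\frac r{1+2r}\,\frac{3g}{\sqrt a}\le\frac{3\rho\,g}{1+2\rho/a}.$$

To bound $X$, write $\langle\cdot\rangle'=\langle\cdot\rangle_{v,v_2}$. Put $Q=\langle R_2\sigma_3\rangle'$ and $g'=\sum_{y\notin v}\langle\sigma_x\sigma_y\rangle'$, where $x$ is any outer site of $v_2$. Since $O_2=aR_2+b\Pi_2$, equation (4) gives $aQ\le N\rho$ and $3ag'\le Ng$. Griffiths' inequalities give $\sum_{y\notin v}\langle\sigma_j\sigma_y\rangle'\le g$ for $j=3,4$. Newman's inequality, applied twice, now gives
$$NX\le g'\langle P_2\sigma_3\sigma_4\rangle'+2g\langle\Pi_2\sigma_3\rangle'\le g'(3p^2+Q^2)+2g\,pQ .$$
Therefore $X\le g\rho^2\,[3/a+N^2/(3a^3)]$. Finally $N\le1+3a\rho$. ∎

**Lemma 5.** *Put $\lambda=2+1/a$, $\mu=2a+b-3a^2$ and $Z=1+6a\rho+b\rho_4$. If $3a\ge\lambda b$, then*
$$Zc=a+(1+4a+b)\rho+a\rho_4,\tag{5}$$
$$Z\langle R_1R_2\rangle\ge9a^3+(\lambda^2+12\lambda a^2+9a^2b+18a^2\mu)\rho+a\lambda^2\rho_4,\tag{6}$$
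$$12+24c+12\langle R_1R_2\rangle\le11.2719\,(t+t^{-1}-2c).\tag{7}$$

*Proof.* We have $Z\langle\,\cdot\,\rangle=\langle\,\cdot\;w\rangle_v$, and (5) follows by expansion. For (6), note that $\mu>0$ and
$$R_iW_i=\lambda O_i+(3a-\lambda b)\Pi_i,\qquad R_iO_i=3aW_i+\mu P_i .$$
Inside $\langle\cdot\rangle_v$, a factor $R_i\sigma_i$ may therefore be replaced by $3a+\mu P_i/W_i$. A factor $R_i$ not accompanied by $\sigma_i$ may be replaced by $\lambda\sigma_i$, which can only lower the expectation. Apply these rules to the three terms of
$$w=(1+a\sigma_3\sigma_4)+a(\sigma_1+\sigma_2)(\sigma_3+\sigma_4)+\sigma_1\sigma_2(a+b\sigma_3\sigma_4),$$
and drop the nonnegative term in $\mu^2$. With $\zeta=\langle\sigma_2\sigma_3P_1/W_1\rangle_v\ge0$, the result is
$$Z\langle R_1R_2\rangle\ge\lambda^2(\rho+a\rho_4)+4a\lambda(3a\rho+\mu\zeta)+9a^2(a+b\rho)+6a\mu\big(a\langle P_1/W_1\rangle_v+b\zeta\big).$$
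By (4) and the identity $1/W_1=1-aP_1/W_1$,
$$\langle P_1/W_1\rangle_v=3p/N=3\langle\sigma_2\sigma_3/W_1\rangle_v=3(\rho-a\zeta).$$
The total coefficient of $\zeta$ is $a\mu(4\lambda+6b-18a^2)$. It is positive because $\lambda>3$ and $b\ge a^2$. This proves (6).

For (7), apply Lemma 2 to the indicator $f$ of the twelve outer sites. The left side is $\langle(\sum_iR_i)^2\rangle=4(3+6c)+12\langle R_1R_2\rangle$.

Let $E$ be the tetrahedron–site incidence matrix and $\Delta$ the diamond Laplacian. Then $L=8-E^{\mathsf T}E$, $\Delta=8-EE^{\mathsf T}$ and $f=E^{\mathsf T}(3-\Delta)\mathbf 1_v$. Since $\Delta(v,v)=4$ and $\Delta^2(v,v)=20$,
$$(f,L^{-1}f)=\big[(3-\Delta)^2(8-\Delta)\Delta^{-1}\big](v,v)=72\,\Delta^{-1}(v,v)-21 .$$
The square of the diamond adjacency matrix is $4+A_{\rm fcc}$, where $A_{\rm fcc}$ is the adjacency matrix of each face-centred cubic sublattice. Thus $\Delta^{-1}(v,v)=4(12-A_{\rm fcc})^{-1}(v,v)$. This is Watson's integral [16],
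$$\frac{3\,\Gamma(1/3)^6}{2^{14/3}\pi^4}=0.44822039\ldots,$$
and so $(f,L^{-1}f)<11.2719$. ∎

**Walks.** We no longer assume $T>T_c$. Put $\beta=b/(3a)$, and suppose that $\beta\le t$ and $\beta(1+2a)\le a$.

A self-avoiding diamond walk $u_0,\dots,u_n$ is coded by its word of edge labels $\omega=\omega_1\cdots\omega_n$. Choose an extra label $\omega_0\ne\omega_1$. For $0\le k<n$, *reduce* $u_k$: replace its weight by a single bond $1+\beta\sigma\sigma'$ between its two sites not labelled $\omega_k$ or $\omega_{k+1}$.

The *tip* is the site between $u_{n-1}$ and $u_n$. Let $M_\omega$ be its magnetization in this modified plus state, maximized over $\omega_0$. By symmetry, $M_\omega$ is unchanged by permuting the labels. Restoring a reduced tetrahedron increases all couplings, so
$$M_\omega\le M_{\omega'}\qquad\text{for every nonempty suffix }\omega'\text{ of }\omega.\tag{8}$$

Place $u_n$ at the origin, with its neighbours at $e_1,\dots,e_4$. The earlier vertices of the walk are then at $e_{\omega_n}$, $e_{\omega_n}-e_{\omega_{n-1}}$, and so on, with alternating signs. Six hexagons through $u_n$ avoid the tip. They are indexed by $(k,l;m)$, with an unordered pair $k,l\ne\omega_n$ and $m\notin\{k,l\}$. Their other vertices are
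$$e_k,\quad e_k-e_m,\quad e_k-e_m+e_l,\quad e_l-e_m,\quad e_l.\tag{9}$$
Call such a hexagon *lost* if it contains a reduced vertex. Put $\alpha_{kl}=2a^5/(1+a^8)$, $a^5$ or $0$ according as two, one or none of the hexagons $(k,l;m)$ survive.

**Lemma 6.** *For each label $j\ne\omega_n$, let $k,l$ be the remaining two labels. Then*
$$M_\omega\le\sum_{j\ne\omega_n}\frac{a\,(1+\beta\alpha_{kl})}{1+a(\alpha_{jk}+\alpha_{jl}+\alpha_{kl})}\;\widetilde M_j .$$
*Here $\widetilde M_j=M_{\omega j}$ if $\omega j$ is self-avoiding, and $\widetilde M_j=\beta M_{12}$ if $\omega j$ returns to $u_0$. Only words for which these two cases exhaust the possibilities are considered.*

*Proof.* Fix $\omega_0$. Let $\langle\cdot\rangle_0$ be the modified state with $u_n$ also deleted, and put $\rho_{kl}=\langle\sigma_k\sigma_l\rangle_0$. The tip is coupled only to $u_n$, and $O=a\sum_j\sigma_j(1+\beta\sigma_k\sigma_l)$. Its magnetization is therefore exactly
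$$\frac{\langle O\rangle_0}{\langle W\rangle_0}=\sum_j\frac{a\,(1+\beta\rho_{kl})}{1+a(\rho_{jk}+\rho_{jl}+\rho_{kl})}\;m_j,$$
where $m_j$ is the magnetization of site $j$ once $u_n$ has been reduced.

Since $\beta(1+2a)\le a$, each coefficient decreases in all three correlations. Delete every tetrahedron except those of the surviving hexagons $(k,l;m)$. One hexagon leaves a chain of five tetrahedra, with end-to-end correlation $a^5$. Two leave a ring of eight, with correlation $2a^5/(1+a^8)$. Hence $\rho_{kl}\ge\alpha_{kl}$.

If $\omega j$ is self-avoiding, then $m_j\le M_{\omega j}$ by definition. Suppose it returns to $u_0$. If $j=\omega_0$, site $j$ is isolated and $m_j=0$. Otherwise site $j$ is attached only by the bond of $u_0$ to a site $j'$. Then $m_j$ is $\beta$ times the magnetization of $j'$ with that bond removed. By Griffiths' inequalities the latter is at most $M_{jj'}=M_{12}$. ∎

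## 3. Results and Remarks

**Theorem.** *The nearest-neighbour Ising ferromagnet on the pyrochlore lattice satisfies*
$$4.12\le k_BT_c/J\le4.32 .$$

The proof evaluates the lemmas at the two temperatures of Table 1.

**Table 1.** Tetrahedron weights, to seven decimals.

| $T$ | $q$ | $a$ | $b$ |
|---|---|---|---|
| 4.12 | 1.6248848 | 0.3625231 | 0.2107642 |
| 4.32 | 1.5887745 | 0.3415596 | 0.1918081 |

*Proof of the lower bound.* Suppose that $T_c<4.12$, and take $T=4.12$. Then
$$t+t^{-1}=4.438652,\qquad \lambda=4.758445,\qquad \mu=0.541541,\qquad \delta=0.079341 .$$
Since $3a>1.08>\lambda b$, Lemma 5 applies. To the digits shown, it gives
$$Z=1+2.175138\,\rho+0.210764\,\rho_4,$$
$$Zc=0.362523+2.660857\,\rho+0.362523\,\rho_4,$$
$$Z\langle R_1R_2\rangle\ge0.42879+31.6775\,\rho+8.2085\,\rho_4,$$
$$46.5438\,Zc+12\,Z\langle R_1R_2\rangle\le38.0321\,Z .$$
Substituting the first three relations into the fourth, and rounding in the safe direction,
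$$421.2\,\rho+107.3\,\rho_4<16.02 .$$
Because $\rho_4\ge\rho^2$, this forces $\rho<0.0377$.

Now $\rho_4\le3\rho^2<0.005$, so the right side of Lemma 3 is positive. Hence
$$\tau>\frac{3a-1}{3a-b}\,g\ge0.0998\,g .$$
On the other hand $\Theta$ is increasing, and Lemma 4 gives
$$\tau\le\Theta(0.0377)\,g\le(0.09363+0.00537)\,g=0.0990\,g .$$
This contradiction proves $T_c\ge4.12$.

*Proof of the upper bound.* Take $T=4.32$. Then $\beta=0.1871885<t$ and $\beta(1+2a)<0.316<a$, so Lemma 6 applies. The nonzero values of $\alpha_{kl}$ are
$$\alpha=a^5=0.0046487,\qquad \alpha'=\frac{2a^5}{1+a^8}=0.0092957 .$$
The coefficients that occur are bounded by five constants:
$$\frac{a(1+\beta\alpha')}{1+3a\alpha'}\le z_0=0.33893,$$
$$\frac{a(1+\beta\alpha')}{1+a(2\alpha'+\alpha)}\le z_1=0.33946,\qquad \frac{a(1+\beta\alpha)}{1+a(2\alpha'+\alpha)}\le z_2=0.33917,$$
$$\frac a{1+a\alpha'}\le z_3=0.34048,\qquad \frac{\beta a(1+\beta\alpha')}{1+a\alpha'}\le z_4=0.06385 .$$

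Up to relabelling, the hexagon has the word $123123$, and the octagons have the words $12342143$ and $12314324$. We apply Lemma 6 to the eleven proper prefixes of these words that have at least two letters. Each extension is either self-avoiding or one of the three polygons. By (8), a self-avoiding extension may be replaced by its longest suffix that is, after relabelling, one of the eleven words. The lost hexagons are read off from (9).

For example, the word $1231$ has reduced vertices $e_1$, $e_1-e_3$, $e_1-e_3+e_2$ and $e_2-e_3$. Only the last lies on one of the six hexagons, namely $(2,4;3)$. The extension $12313$ has coefficient at most $z_2$, and its suffix $13$ is equivalent to $12$. The extensions $12312$ and $12314$ have coefficient at most $z_1$. Table 2 lists all the resulting inequalities.

**Table 2.** The walk inequalities at $T=4.32$. The last column evaluates the third with $X$ in place of $M$, rounded up.

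| $\omega$ | Lost hexagons | Upper bound for $M_\omega$ | $X_\omega$ | Value |
|---|---|---|---|---|
| 12 | none | $z_0(M_{12}+2M_{123})$ | 1 | 0.99998 |
| 123 | none | $z_0(M_{12}+M_{1231}+M_{1234})$ | 0.9752 | 0.97511 |
| 1234 | none | $z_0(M_{12}+M_{1234}+M_{12342})$ | 0.9681 | 0.96809 |
| 12314 | none | $z_0(M_{12}+M_{1234}+M_{123143})$ | 0.9503 | 0.95023 |
| 1231 | $(2,4;3)$ | $z_2M_{12}+z_1(M_{12312}+M_{12314})$ | 0.9089 | 0.90886 |
| 12342 | $(1,3;4)$ | $z_2M_{12}+z_1(M_{12312}+M_{123421})$ | 0.8882 | 0.88815 |
| 123143 | $(1,2;4)$ | $z_2M_{12}+z_1(M_{12312}+M_{1231432})$ | 0.8355 | 0.83543 |
| 123421 | $(2,4;3)$ | $z_2M_{1234}+z_1(M_{12}+M_{1234214})$ | 0.8893 | 0.88921 |
| 12312 | the four through $e_3$ | $z_3(M_{12}+M_{12314})+z_4M_{12}$ | 0.7279 | 0.72789 |
| 1231432 | the four through $e_4$ | $z_3(M_{12}+M_{1234})+z_4M_{12}$ | 0.7340 | 0.73395 |
| 1234214 | the four through $e_3$ | $z_3(M_{12}+M_{12312})+z_4M_{12}$ | 0.6522 | 0.65217 |

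In every row the last entry is strictly less than $X_\omega$. If $\max_\omega M_\omega/X_\omega$ were positive, a row attaining the maximum would give a contradiction. Hence $M_{12}=0$.

Consider the modified state that defines $M_{12}$, with tip $x$. It differs from the plus state by a positive local factor. Since the plus state is clustering, the modified magnetization $\langle\sigma_y\rangle$ tends to the spontaneous magnetization as $y\to\infty$. The tip is joined to every distant site by intact tetrahedra, so $\langle\sigma_x\sigma_y\rangle>0$. Griffiths' inequality gives
$$0=\langle\sigma_x\rangle\ge\langle\sigma_x\sigma_y\rangle\langle\sigma_y\rangle .$$
The spontaneous magnetization therefore vanishes at $T=4.32$, and $T_c\le4.32$. ∎

Table 3 places the theorem beside the reference values.

**Table 3.** Critical temperature of the pyrochlore lattice.

| Source | $k_BT_c/J$ | Status |
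|---|---|---|
| Husimi tree ($a=1/3$) | $4.404$ | approximation |
| Effective field [4], as quoted in [3] | $4.347826$ | approximation |
| Monte Carlo [3] | $4.213893(31)$ | statistical estimate |
| Monte Carlo [5] | $4.21394(2)$ | statistical estimate |
| This work | $[4.12,\ 4.32]$ | proved |

Both simulations fall inside the interval, and both approximations fall outside it. The endpoints lie about 2.2% below and 2.5% above the simulated value. Their ratio is $1.049$, against $1.060$ for the cubic interval of [7].

The interval is much wider than the Monte Carlo error bars. The improvement over [3, 5] is that the location of the transition is proved, not that it has more digits. No claim is made about the critical exponents. Adding decagons to Table 2, or using a larger shell in Lemma 5, should narrow the interval at the cost of longer calculations.
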